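\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{From Tails to Coefficients: \\ Optimal Capacity and Probability Bounds for Real Stable Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
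Consider the numbers of elements that a strongly Rayleigh sample takes from $n$ disjoint sets. Suppose that every partial sum of these counts is at least its target with probability $\geq \eps$, and at most its target with probability $\geq \eps$. Karlin, Klein and Oveis Gharan gave a doubly exponential lower bound on the probability that all targets are met exactly, and asked for the tight bound. Gurvits, Klein and Leake obtained a simply exponential bound under a stronger hypothesis on the expectations.

We solve the original problem. For fixed positive targets the optimal bound is $(1+o(1))\eps^n$ as $\eps \to 0$. For all positive targets and all $\eps \leq 1/4$ we determine it up to a factor $C^n$, with $C$ an absolute constant. We also compute the minimum capacity of a real stable polynomial with prescribed gradient exactly, and its minimum coefficient up to a factor $9^n$. The proofs combine negative association along a chain of cuts with a version of Gurvits' inequality that depends on variances.
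\end{abstract}

\section{Introduction}

Many counting and probability estimates come down to bounding one coefficient of a real stable polynomial from below. Gurvits' capacity method \cite{Gur08,Gur09} replaces the coefficient by the value of a convex program, and it gives a short proof of the Van der Waerden bound on the permanent. The convex program is trivial when the gradient of the polynomial equals the exponent of the desired monomial. In applications this usually holds only approximately, and one needs to know how much is lost.

An important example is the analysis of the max entropy algorithm for metric TSP by Karlin, Klein and Oveis Gharan \cite{KKO21}. There a random spanning tree must meet several sets of edges in prescribed numbers. Their general tool assumes only that certain one-dimensional tail probabilities are at least $\eps$, and it gives a bound of order $\eps^{2^n}$ for $n$ sets. They left the tight bound as an open problem. Gurvits and Leake \cite{GL21} and Gurvits, Klein and Leake \cite{GKL24} proved bounds of order $\eps^n$ when the expectations are within $1-\eps$ of their targets, which \cite{GKL24} describes as a weak version of the problem. Bounds of this type have since been applied to half-integral TSP \cite{KT25} and to minimizers of mixed discriminants \cite{GL26}. To our knowledge, the problem with tail hypotheses has remained open.

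This paper gives:
\begin{enumerate}
\item the capacity and probability bounds of \cite{GKL24}, with the same constants, under the tail hypothesis of \cite{KKO21};
\item the tight bound asked for in \cite{KKO21}, up to a factor $C^n$ uniformly in all parameters, and with its exact leading constant as $\eps \to 0$; and
\item the exact minimum capacity, and the minimum coefficient up to a factor $9^n$, for every gradient and every monomial.
\end{enumerate}
The proofs in \cite{GL21,GKL24} replace a stable polynomial by a product of linear forms with the same gradient. That step does not keep track of tail probabilities, so we argue directly with the distribution. Products of linear forms enter only as extremal examples.

\section{Main Results} \label{sec:main}

Throughout, $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ is real stable with $p(\one)=1$, and $\bm\kappa \in \Z_{\geq 0}^n$. Let $A=(A_1,\ldots,A_n)$ be the random vector with $\Prob[A=\bm\beta]=p_{\bm\beta}$, the coefficient of $\bm x^{\bm\beta}$ in $p$. By specialization and polarization, these are exactly the vectors that count elements of $n$ disjoint sets under a strongly Rayleigh distribution \cite{BBL09}. We write $A_S=\sum_{i\in S}A_i$, and likewise for other vectors, and we set
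\[
\cpc_{\bm\kappa}(p) := \inf_{\bm x>0}\frac{p(\bm x)}{\bm x^{\bm\kappa}}, \qquad \gamma(k):=\frac{k^ke^{-k}}{k!}, \qquad \gamma(0):=1 .
\]
The hypotheses of \cite{KKO21} and of \cite{GKL24} are, respectively,
\begin{align}
&\Prob[A_S\geq\kappa_S]\geq\eps \quad\text{and}\quad \Prob[A_S\leq\kappa_S]\geq\eps &&\text{for all } S\subseteq[n], \tag{$\mathrm{T}_\eps$}\label{T}\\
&\big|\E[A_S]-\kappa_S\big|\leq 1-\eps &&\text{for all } S\subseteq[n]. \tag{$\mathrm{E}_\eps$}\label{E}
\end{align}
Our first result holds under either hypothesis, or under any mixture of the two.

\begin{theorem}[Main capacity bound] \label{thm:main}
Let $0<\eps\leq 1$. Suppose that each of the variables $W=\pm(A_S-\kappa_S)$, for $S\subseteq[n]$, satisfies $\Prob[W\geq0]\geq\eps$ or $\E[W]\geq-(1-\eps)$. Then
\[
\cpc_{\bm\kappa}(p)\geq\eps^n \qquad\text{and}\qquad p_{\bm\kappa}\geq \eps^n\prod_{i=1}^n\gamma(\kappa_i)\geq\eps^n\prod_{\kappa_i>0}\frac1{e\sqrt{\kappa_i}} .
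\]
\end{theorem}

The case of expectations recovers the lower bounds in Theorem 2.1, Corollary 2.2 and Theorem 2.6 of \cite{GKL24} (we use the numbering of the arXiv version). The case of tails is new, and it allows $\nabla p(\one)$ to be far from $\bm\kappa$. If one knows point probabilities instead, the dependence on $\bm\kappa$ disappears.

\begin{theorem}[Bound from point probabilities] \label{thm:point}
If $\Prob[A_S=\kappa_S]\geq\eps$ for all $S\subseteq[n]$, then $p_{\bm\kappa}\geq(\eps/8)^n$.
\end{theorem}

\subsection{Application: The Problem of Karlin, Klein and Oveis Gharan}

Taking infima over all $p$ that satisfy \eqref{T}, define
\[
f_{\bm\kappa}(\eps):=\inf\Prob\big[A=\bm\kappa \,\big|\, A_{[n]}=\kappa_{[n]}\big], \qquad h_{\bm\kappa}(\eps):=\inf\Prob[A=\bm\kappa].
\]
Proposition 5.1 of \cite{KKO21} states that
\[
f_{\bm\kappa}(\eps)\geq\eps^{2^n}\prod_{i=2}^n\frac{1}{\max\{\kappa_i,\kappa_{[i-1]}\}+1},
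\]
and the open problem is to find the tight bound on $f_{\bm\kappa}$. Since $f_{\bm\kappa}\geq h_{\bm\kappa}$, Theorem \ref{thm:main} already gives the simply exponential dependence predicted there. The next theorem gives the tight bound. We write $a\lesssim b$ if $a\leq C^nb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{theorem}[Optimal bound from tails] \label{thm:kko}
Let $1\leq\kappa_1\leq\cdots\leq\kappa_n$ and $0<\eps\leq1/4$. Put $L:=\log(1/\eps)$ and $\phi_i:=\min\{1,\sqrt{L/\kappa_i}\}$. In the statements about $f_{\bm\kappa}$, assume $n\geq2$.
\begin{enumerate}
\item[(a)] Uniformly in $n$, $\bm\kappa$ and $\eps$,
\[
f_{\bm\kappa}(\eps)\asymp\eps^n\min\Big\{1,\frac{L}{\sqrt{\kappa_1}}\Big\}\prod_{i=2}^{n-1}\phi_i \qquad\text{and}\qquad h_{\bm\kappa}(\eps)\asymp\eps^n\prod_{i=1}^n\phi_i .
\]
\item[(b)] For fixed $\bm\kappa$ and $\eps\to0$, both $f_{\bm\kappa}(\eps)$ and $h_{\bm\kappa}(\eps)$ equal $(1+O_{\bm\kappa}(1/L))\,\eps^n$. The same is true if \eqref{T} is replaced by \eqref{E} in their definitions.
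\end{enumerate}
\end{theorem}

Part (b) shows that the factor $\prod_i\gamma(\kappa_i)$ in the bounds of \cite{GKL24} can be replaced by $1-o(1)$ when $\eps$ is small.

\subsection{Application: Polynomials with Prescribed Gradient}

Fix $\bm\alpha\in\R_{\geq0}^n$, and consider all $p$ with $\nabla p(\one)=\bm\alpha$. Put
\[
\delta_i:=\kappa_i-\alpha_i \quad (i\in[n]), \qquad \delta_0:=-\delta_{[n]}, \qquad V_+:=\{0\}\cup\{i\in[n]:\kappa_i>0\},
\]
and write $t_+:=\max\{t,0\}$.

\begin{theorem}[Exact minimum capacity] \label{thm:cap}
Let $D_k$ be the maximum of $\delta_S$ over $k$-element sets $S\subseteq V_+$. Then
\[
\min_{\nabla p(\one)=\bm\alpha}\cpc_{\bm\kappa}(p)=\prod_{k=1}^{|V_+|}(1-D_k)_+ .
\]
\end{theorem}

For $\bm\kappa>\bm0$, a positive value of this product coincides with the two-parameter lower bound in Theorem 5.11 of \cite{GKL24}. In that case the new information is that their bound is always attained. When $\bm\kappa$ has zero entries their bound can be strictly smaller, and Theorem \ref{thm:cap} settles the issue raised in their Example 5.16.

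For coefficients, define
\begin{equation}\label{eq:M}
M(\bm\alpha,\bm\kappa):=\min_{(B_1,\ldots,B_m)}\ \prod_{j=1}^m\big(1-\delta_{B_1\cup\cdots\cup B_j}\big)_+\cdot\frac{\prod_{i=1}^n\gamma(\kappa_i)}{\prod_{j:\,0\notin B_j}\gamma(\kappa_{B_j})},
\end{equation}
where the minimum is over ordered partitions of $V_+$ into any number of non-empty blocks. A single block gives a bound of Van der Waerden type, and singleton blocks give the product in Theorem \ref{thm:cap}.

\begin{theorem}[Optimal coefficient bound] \label{thm:coeff}
For all $\bm\alpha$ and $\bm\kappa$,
\[
9^{-n}M(\bm\alpha,\bm\kappa)\leq\inf_{\nabla p(\one)=\bm\alpha}p_{\bm\kappa}\leq M(\bm\alpha,\bm\kappa).
\]
\end{theorem}

\begin{corollary} \label{cor:min}
Let $\bm\kappa>\bm0$ and $0<\eps\leq1$. The infimum of $p_{\bm\kappa}$ under \eqref{E} lies between $9^{-n}\prod_i\min\{\eps,\gamma(\kappa_i)\}$ and $\prod_i\min\{\eps,\gamma(\kappa_i)\}$.
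\end{corollary}

Thus each variable costs the smaller of $\eps$ and $\gamma(\kappa_i)$, whereas in \cite{GKL24} it costs their product. Finally, stability cannot be relaxed to strong log-concavity in the capacity bounds.

\begin{proposition} \label{prop:lor}
There is a bivariate cubic $p$ with Lorentzian homogenization, $p(\one)=1$, and $\|\bm\kappa-\nabla p(\one)\|_1<1$ for $\bm\kappa=(1,2)$, such that $\cpc_{\bm\kappa}(p)<(1-\|\bm\kappa-\nabla p(\one)\|_1)^2$. Consequently the productization theorem of \cite{GL21} does not extend to Lorentzian polynomials.
\end{proposition}

Such an extension was listed as an open problem in \cite{GL21}. We do not determine the best base of the exponential in Theorems \ref{thm:kko}(a) and \ref{thm:coeff}, and we do not claim a new approximation factor for metric TSP.

\section{Technical Overview} \label{sec:overview}

\paragraph{Notation.}
A real polynomial is \textbf{real stable} if it has no zero with all coordinates in the open upper half-plane. Let $V=\{0,1,\ldots,n\}$, fix $d\geq\deg p$ with $d>\kappa_{[n]}$, and let $P(x_0,\ldots,x_n)$ be the homogenization of $p$ in degree $d$. Put
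\[
A_0:=d-A_{[n]}, \qquad \kappa_0:=d-\kappa_{[n]}\geq1, \qquad Y_i:=A_i-\kappa_i \quad (i\in V).
\]
Then $Y_V=0$, and $\E[Y_i]=-\delta_i$ with $\bm\alpha=\nabla p(\one)$. Also
\[
p_{\bm\kappa}=\Prob[Y=0], \qquad \cpc_{\bm\kappa}(p)=\inf_{\bm y\in\R^V}\E\, e^{\langle\bm y,Y\rangle}.
\]
A \textbf{cut} is a non-empty proper subset of $V$. The variables $Y_S$, for cuts $S$, are exactly the variables $\pm(A_{S'}-\kappa_{S'})$ with $\emptyset\neq S'\subseteq[n]$. So \eqref{T} says that $\Prob[Y_S\geq0]\geq\eps$ for every cut.

Given $\bm y\in\R^V$, order its entries as $y_{v_1}\geq\cdots\geq y_{v_{n+1}}$. The \textbf{chain} of $\bm y$ consists of the cuts $S_k=\{v_1,\ldots,v_k\}$ for $k\in[n]$, and its \textbf{gaps} are $g_k=y_{v_k}-y_{v_{k+1}}\geq0$. Since $Y_V=0$,
\begin{equation}\label{eq:layer}
\langle\bm y,Y\rangle=\sum_{k=1}^ng_kY_{S_k}.
\end{equation}
We write $\mu$ for the law of $Y$, and $\mu_{\bm y}$ for the \textbf{tilted} law proportional to $e^{\langle\bm y,Y\rangle}\mu$. A \textbf{Bernoulli sum} is an integer plus a finite sum of independent Bernoulli variables.

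\paragraph{Standard facts.} We use the following known results.
\begin{enumerate}
\item[(F1)] $P$ is real stable \cite[Thm.~4.5]{BBL09}. Identifying variables, scaling them by positive numbers, setting them to real values, and keeping only the terms of one degree in a variable all give a stable polynomial or zero. So does the map $x_i^k\mapsto q^{k^2}x_i^k$ for $0<q\leq1$; this is Laguerre's multiplier sequence, and the multivariate statement follows from \cite{BB09}.
\item[(F2)] Each $A_S$ has a real-rooted generating polynomial and is therefore a Bernoulli sum. If $\sum a_kt^k$ is real-rooted with $a_k\geq0$, then $(a_k)$ and $(k!\,a_k)$ are log-concave with no internal zeros (Newton's inequalities).
\item[(F3)] Negative association: non-decreasing functions of disjoint sets of the coordinates $(A_i)_{i\in V}$ have covariance at most $0$. This is \cite[Thm.~4.9]{BBL09} applied to the polarization of $P$.
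\item[(F4)] Gurvits' inequality \cite[Cor.~3.6]{Gur09}: $p_{\bm\kappa}\geq\cpc_{\bm\kappa}(p)\prod_{i=1}^n\gamma(\kappa_i)$.
\item[(F5)] A Bernoulli sum $W$ with $\E[W]\geq0$ has $\Prob[W\geq0]\geq1/2$ \cite{JS68}.
\item[(F6)] The sequence $\gamma(k)$ is decreasing, and for $k\geq1$ the sequence $\sqrt k\,\gamma(k)$ increases from $1/e$ to $1/\sqrt{2\pi}$ (Stirling's formula).
\end{enumerate}

\subsection{Conceptual Strategy}

\paragraph{Step 1: Factor the capacity along a chain.}
Negative association concerns disjoint sets, and the cuts in \eqref{eq:layer} are nested. However, $Y_S=-Y_{V\setminus S}$, so increasing functions of nested cuts are \emph{positively} correlated. This bounds the capacity by a product of $n$ univariate quantities. Negative association is used for a pair of sets in \cite[Lemma~5.4]{KKO21}. Applying it to a whole chain at once is what avoids the repeated squaring of $\eps$ in that paper.

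\paragraph{Step 2: Pass to coefficients using variances.}
Tilt $\mu$ so that $Y$ has mean zero. Gurvits' inequality then charges about $\kappa_i^{-1/2}$ for the $i$th variable. We show that one can instead charge the inverse standard deviation of each cut of an arbitrary spanning tree on $V$. The proof follows Gurvits' elimination of one variable at a time, with Gaussian weights inserted. Weighted forms of that argument also appear in \cite{BLP23}.

\paragraph{Step 3: Choose the tree from the gaps.}
For a cut with a large gap, the cost in Step 2 can be absorbed into the cost already paid in Step 1, so we put that cut in the tree. A cut with a small gap is cheap in Step 1, and we replace it by a single variable. The extremal examples have the same two kinds of edges.

\subsection{Example: The Bivariate Case}

Let $n=2$, assume \eqref{T}, and recall that $p(\bm x)/\bm x^{\bm\kappa}=\E[x_1^{Y_1}x_2^{Y_2}]$. If $x_1\geq1\geq x_2$, the integrand is at least $1$ on the event $\{Y_1\geq0,\ Y_2\leq0\}$, which has probability at least $\eps^2$ by (F3). If $x_1\geq x_2\geq1$, the integrand is at least $1$ when $Y_1\geq0$ and $Y_1+Y_2\geq0$. This event is $\{Y_1\geq0,\ Y_0\leq0\}$, so it too has probability at least $\eps^2$. The other four orderings of $x_1,x_2,1$ are handled in the same way, and $\cpc_{\bm\kappa}(p)\geq\eps^2$.

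\section{Proofs of the Main Capacity Bounds} \label{sec:cap}

\begin{lemma}[Chain inequality] \label{lem:chain}
Let $S_1\subseteq\cdots\subseteq S_m\subseteq V$, and let $w_1,\ldots,w_m:\Z\to\R_{\geq0}$ be non-decreasing. Then
\[
\E\prod_{k=1}^mw_k(Y_{S_k})\geq\prod_{k=1}^m\E\, w_k(Y_{S_k}).
\]
\end{lemma}
\begin{proof}
The product of the first $m-1$ factors is a non-decreasing function of the coordinates in $S_m$. The last factor equals $w_m(-Y_{V\setminus S_m})$, a non-increasing function of the other coordinates. By (F3) their covariance is non-negative. Now induct on $m$.
\end{proof}

Together with \eqref{eq:layer}, this shows that for every $\bm y$, with chain $(S_k)$ and gaps $(g_k)$,
\begin{equation}\label{eq:factor}
\E\, e^{\langle\bm y,Y\rangle}\geq\prod_{k=1}^nz_k, \qquad\text{where } z_k:=\E\, e^{g_kY_{S_k}}.
\end{equation}
For $g\geq0$ and $j\in\Z$, convexity gives $e^{gj}\geq1+j(1-e^{-g})$, since the two sides agree at $j=-1$ and $j=0$. Hence
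\begin{equation}\label{eq:zk}
z_k\geq\Prob[Y_{S_k}\geq0] \qquad\text{and}\qquad z_k\geq\min\{1,\,1-\delta_{S_k}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:zk}, every $z_k$ is at least $\eps$. So \eqref{eq:factor} gives the capacity bound, and (F4) and (F6) give the coefficient bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:cap}]
We may assume that $D_k<1$ for all $k$. The sequence $D_k$ is concave in $k$, with $D_0=0$ and $D_{|V_+|}=\alpha_{V\setminus V_+}\geq0$. So $D_k\geq0$ for all $k$.

Fix $\bm y$. For $i\notin V_+$ we have $Y_i\geq0$, so lowering $y_i$ to $\min_jy_j$ does not increase $\E\, e^{\langle\bm y,Y\rangle}$. After doing so, we can choose the chain to list $V_+$ first, and $g_k=0$ for $k>|V_+|$. For $k\leq|V_+|$, \eqref{eq:zk} gives $z_k\geq1-D_k$. Now apply \eqref{eq:factor}.
\end{proof}

The matching upper bounds for this and the later theorems are in Section \ref{sec:tight}.

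\section{Proofs of the Main Coefficient Bounds} \label{sec:coeff}

\subsection{A Coefficient Bound via Spanning Trees}

Define $\tau(v):=\sqrt e\,(1+\sqrt{2\pi v})$.

\begin{theorem}[Tree inequality] \label{thm:tree}
Suppose $\E[Y]=0$. Take any spanning tree on $V$, number its edges $1,\ldots,n$, and let $R_a$ be one of the two components left when edge $a$ is deleted. Then
\[
\Prob[Y=0]\geq\prod_{a=1}^n\frac1{\tau(\Var Y_{R_a})}.
\]
\end{theorem}
\begin{proof}
Put $W_a:=Y_{R_a}$, so that $Y=0$ if and only if every $W_a=0$. Fix $s_1,\ldots,s_n>0$ and let $w_a(j):=e^{-j^2/(2s_a^2)}$. For $0\leq a\leq n$ define
\[
G_a:=\inf_{t_{a+1},\ldots,t_n\in\R}\ \E\Big[\one\{W_1=\cdots=W_a=0\}\prod_{b>a}w_b(W_b)e^{t_bW_b}\Big].
\]
Then $G_n=\Prob[Y=0]$. By Jensen's inequality, $G_0\geq\exp(-\sum_a\Var(W_a)/(2s_a^2))$.

Fix $a\geq1$ and $t_{a+1},\ldots,t_n$, and let
\[
c_j:=\E\Big[\one\{W_1=\cdots=W_{a-1}=0,\ W_a=j\}\prod_{b>a}w_b(W_b)e^{t_bW_b}\Big].
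\]
We claim that $(c_j)$ is log-concave with no internal zeros. For $b\neq a$, let $R_b'$ be the side of edge $b$ that does not contain edge $a$. These sets form a laminar family, each lies inside $R_a$ or its complement, and $Y_{R_b'}=\pm W_b$. Starting from $P$, process them in order of increasing size. For each one, identify all variables of $R_b'$, so that the exponent of the resulting variable is $A_{R_b'}$. Then multiply each term by $\one\{W_b=0\}$ if $b<a$, and by $w_b(W_b)e^{t_bW_b}$ if $b>a$. By (F1), each step gives a stable polynomial or zero. At the end, set the variables in $R_a$ to $t$ and the others to $1$. The result is $\sum_jc_jt^{j+\kappa_{R_a}}$, so the claim follows from (F2).

If $c_0>0$, log-concavity provides $t_a$ with $c_je^{t_aj}\leq c_0$ for all $j$. If $c_0=0$, the sequence is supported on one side of $0$. In both cases,
\[
G_{a-1}\leq\inf_{t_a}\sum_jc_jw_a(j)e^{t_aj}\leq c_0\sum_{j\in\Z}w_a(j)\leq c_0\,(1+\sqrt{2\pi}\,s_a).
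\]
Taking the infimum over $t_{a+1},\ldots,t_n$ gives $G_{a-1}\leq(1+\sqrt{2\pi}\,s_a)\,G_a$. Combine these inequalities and let $s_a^2$ decrease to $\Var W_a$.
\end{proof}

\subsection{Tilting to Mean Zero} \label{sec:tilt}

In this subsection we assume that $\bm\kappa>\bm0$ and that $P$ is \textbf{generic}, meaning that every monomial of degree $d$ has a positive coefficient. Any $P$ is a limit of generic stable polynomials, namely the normalizations of $P(\bm x+\eta(\sum_ix_i)\one)$ as $\eta\downarrow0$. The lower bounds that we prove are continuous in $\eps$, in $\bm\alpha$, and in the probabilities involved. So it will be enough to prove them for generic $P$.

\begin{lemma} \label{lem:odds}
Let $S$ be a cut. Under $\mu_{\bm y}$, the variable $A_S$ is a sum of $d$ independent Bernoulli variables. Their ordered log-odds $\ell_1(\bm y)\leq\cdots\leq\ell_d(\bm y)$ satisfy
\[
\min_Su_i-\max_{V\setminus S}u_i\ \leq\ \ell_j(\bm y+\bm u)-\ell_j(\bm y)\ \leq\ \max_Su_i-\min_{V\setminus S}u_i \qquad\text{for all }\bm u\in\R^V.
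\]
\end{lemma}
\begin{proof}
Put $x_i=e^{y_i}$, and let $Q(t)$ be the value of $P$ at the point with coordinates $tx_i$ on $S$ and $x_i$ off $S$. It has $d$ negative roots, and these are the numbers $-e^{-\ell_j}$.

Fix $i\notin S$ and regard $s=x_i$ as a second variable. Then $Q$ is stable in $(t,s)$, and its leading coefficient in $t$ is a positive constant. Its roots $t(s)$ are real and continuous for real $s$, and analytic away from finitely many $s$. If $t'(s)>0$ somewhere, moving $s$ slightly into the upper half-plane moves $t(s)$ there too, contradicting stability. So each $\ell_j$ is non-increasing in $y_i$. The same argument for the complementary cut shows that $\ell_j$ is non-decreasing in $y_i$ for $i\in S$.

Finally, adding $a$ to the entries of $\bm y$ on $S$ and $b$ to those off $S$ adds $a-b$ to every $\ell_j$. Both inequalities follow by monotonicity.
\end{proof}

Since $(\kappa_i)_{i\in V}$ lies in the relative interior of the Newton polytope of $P$, the function $\E\, e^{\langle\bm y,Y\rangle}$ attains its minimum $Z=\cpc_{\bm\kappa}(p)$. From now on, $\bm y$ is a minimizer, with chain $(S_k)$, gaps $(g_k)$, and $z_k$ as in \eqref{eq:factor}. The law $\nu:=\mu_{\bm y}$ has mean zero, and $\Prob[Y=0]=Z\,\nu(Y=0)$. Write $\tau_S:=\tau(\Var_\nu Y_S)$ and $\tau_i:=\tau_{\{i\}}$.

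For $K\subseteq[n]$, the cuts $S_k$ with $k\in K$ split $V$ into $|K|+1$ consecutive \textbf{blocks}. Choose a \textbf{leader} in each block, and let $N$ be the set of the $n-|K|$ other elements. Join the leaders of consecutive blocks, and join each element of $N$ to the leader of its block. Applying Theorem \ref{thm:tree} to $\nu$ and this tree, and using \eqref{eq:factor}, we get
\begin{equation}\label{eq:master}
\Prob[Y=0]\ \geq\ \prod_{k\in K}\frac{z_k}{\tau_{S_k}}\cdot\prod_{k\notin K}z_k\cdot\prod_{i\in N}\frac1{\tau_i}.
\end{equation}
A Bernoulli sum of the form $A_i$ has variance at most its mean, so $\tau_i\leq\tau(\kappa_i)$. The next two lemmas control the first product.

\begin{lemma} \label{lem:anti}
Let $W$ be a Bernoulli sum with variance $v$. Then $\Prob[W=j]\leq v^{-1/2}$ for all $j$. If also $\E[W]=-b\leq0$, then $\Prob[W=j]\leq\sqrt{3/(1+b+v)}$ for all $j\geq0$.
\end{lemma}
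\begin{proof} See Appendix \ref{app:anti}. \end{proof}

\begin{lemma} \label{lem:cut}
Let $k\in[n]$, $S=S_k$ and $g=g_k$. Then:
\begin{enumerate}
\item[(a)] $\delta_S\geq(1-e^{-g})\max\{\Var_\mu Y_S,\ \Var_\nu Y_S\}$;
\item[(b)] $\Prob[Y_S=j]\leq8e^{-gj}z_k/\tau_S$ for all $j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu'$ be the tilt of $\mu$ by $g\one_S$. Let $r_l$, $r_l'$, $\pi_l$ be the ordered Bernoulli parameters of $A_S$ under $\mu$, $\mu'$, $\nu$. The odds of $r_l'$ are $e^g$ times those of $r_l$. Each entry of $\bm y-g\one_S$ on $S$ is at least each entry off $S$, so $\pi_l\geq r_l'$ by Lemma \ref{lem:odds}.

For (a), it follows that $r_l(1-\pi_l)\leq e^{-g}\pi_l(1-r_l)$. Hence
\[
\pi_l-r_l\geq(1-e^{-g})\,\pi_l(1-r_l)\geq(1-e^{-g})\max\{r_l(1-r_l),\ \pi_l(1-\pi_l)\}.
\]
Sum over $l$, and use $\sum_l(\pi_l-r_l)=\delta_S$.

For (b), under $\mu'$ the variable $Y_S$ has mean $-b$, where $b=\sum_l(\pi_l-r_l')\geq0$. Call its variance $v$. Since $t(1-t)$ is $1$-Lipschitz on $[0,1]$, we have $\Var_\nu Y_S\leq v+b$. By Cauchy--Schwarz, $\tau_S\leq\sqrt{e(1+2\pi)(1+b+v)}$. Lemma \ref{lem:anti} now gives
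\[
\mu'(Y_S=j)\leq\sqrt{3e(1+2\pi)}/\tau_S\leq8/\tau_S.
\]
Finally, $\Prob[Y_S=j]=z_ke^{-gj}\mu'(Y_S=j)$.
\end{proof}

\subsection{Proving Theorems \ref{thm:point} and \ref{thm:coeff}}

Theorem \ref{thm:point} follows from a stronger statement.

\begin{theorem} \label{thm:pointchain}
For every $\bm\kappa\geq\bm0$, there is a chain of cuts $S_1\subsetneq\cdots\subsetneq S_n$ such that
\[
\Prob[Y=0]\geq8^{-n}\prod_{k=1}^n\Prob[Y_{S_k}=0].
\]
\end{theorem}
\begin{proof}
Multiplying $p$ by $x_1\cdots x_n$ and adding $\one$ to $\bm\kappa$ does not change $Y$, so we may assume $\bm\kappa>\bm0$. There are finitely many chains, so we may also assume that $P$ is generic. Apply \eqref{eq:master} with $K=[n]$, and Lemma \ref{lem:cut}(b) with $j=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:coeff}]
We may assume $M(\bm\alpha,\bm\kappa)>0$, so that $\delta_S<1$ for all $S\subseteq V_+$.

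First let $\bm\kappa>\bm0$, and take $P$ generic. Apply \eqref{eq:master} with $K=\{k:g_k>1\}$. Let $0$ lead its block, and in every other block choose a leader with the largest $\kappa_i$. The factors are bounded as follows.
\begin{itemize}
\item If $k\in K$, Lemma \ref{lem:cut}(a) gives $\delta_{S_k}\geq0$ and $\Var_\nu Y_{S_k}\leq1.6$. Since $\tau(1.6)<7$, \eqref{eq:zk} gives $z_k/\tau_{S_k}\geq(1-\delta_{S_k})/7$.
\item If $k\notin K$, Jensen's inequality gives $z_k\geq e^{-g_k\delta_{S_k}}\geq1/e$.
\item If $i\in N$, then $\tau_i\gamma(\kappa_i)\leq\sqrt e\,(1+1/\sqrt{2\pi})<2.31$ by (F6).
\end{itemize}
If a block $B\not\ni0$ has leader $l$, then (F6) also gives
\[
\frac{\gamma(\kappa_l)}{\gamma(\kappa_B)}\leq\sqrt{\kappa_B/\kappa_l}\leq\sqrt{|B|}\leq2^{(|B|-1)/2}.
\]
So the last fraction in \eqref{eq:M}, for our partition into blocks, is at most $\prod_{i\in N}\sqrt2\,\gamma(\kappa_i)$. Since $2.31\,e\sqrt2<9$, we conclude that $\Prob[Y=0]\geq7^{-|K|}9^{-|N|}M(\bm\alpha,\bm\kappa)$. This is enough, because $|K|+|N|=n$.

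For general $\bm\kappa$, condition on the event that $A_i=0$ for all $i\notin V_+$. By Markov's inequality it has probability at least $1-\alpha_{V\setminus V_+}=1-\delta_{V_+}$, which is the factor $j=m$ in \eqref{eq:M}. The conditional generating polynomial is stable by (F1). By (F3), the conditioning does not decrease $\E[A_i]$ for $i\in V_+$, so it does not increase any $\delta_S$ with $S\subseteq V_+$. The positive case, applied on $V_+$, supplies the remaining factors. (If $V_+=\{0\}$, there are none.)
\end{proof}

\section{Proof of Application: Tight Bounds from Tails} \label{sec:tails}

We now prove the lower bounds in Theorem \ref{thm:kko}. We keep the notation of Section \ref{sec:tilt}, with $P$ generic, and we assume \eqref{T}.

\subsection{The Uniform Bounds}

Let $K=\{k:g_k>1\}$. For $k\in K$, summing Lemma \ref{lem:cut}(b) over $j\geq0$ gives $z_k/\tau_{S_k}\geq\eps/13$. The following lemma handles $k\notin K$.

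\begin{lemma} \label{lem:smallgap}
If $W$ is a Bernoulli sum with $\Prob[W\geq0]\geq\eps$, and $0\leq g\leq1$, then $\E\, e^{gW}\geq\eps\sqrt L/7$.
\end{lemma}
\begin{proof} See Appendix \ref{app:smallgap}. \end{proof}

For any choice of leaders, \eqref{eq:master} therefore becomes
\begin{equation}\label{eq:tailmaster}
\Prob[Y=0]\gtrsim\eps^n\prod_{i\in N}\frac{\sqrt L}{\tau_i}, \qquad\text{where}\quad \frac{\sqrt L}{\tau_i}\geq\frac16\sqrt{\frac L{\kappa_i}}\geq\frac{\phi_i}6 \quad\text{for } i\in[n].
\end{equation}
Taking $0$ to be a leader proves $h_{\bm\kappa}(\eps)\gtrsim\eps^n\prod_i\phi_i$. For $f_{\bm\kappa}$ we must also compare $\tau_0$ with the probability
\[
q:=\Prob[Y_0=0]=\Prob[A_{[n]}=\kappa_{[n]}].
\]

\begin{lemma} \label{lem:total}
We have $q\tau_0\lesssim\sqrt L$. If $K=\emptyset$, then $q\tau_0\lesssim1$.
\end{lemma}
\begin{proof}
First we show that $\delta_{S_k}\leq4L$ for $k\in K$. Put $a=\delta_{S_k}$ and $v=\Var_\mu Y_{S_k}$, so that $v\leq1.6a$ by Lemma \ref{lem:cut}(a). Bennett's bound on the moment generating function gives
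\[
\eps\leq\E\, e^{Y_{S_k}/2}\leq\exp\big(-a/2+(\sqrt e-3/2)v\big)\leq e^{-a/4},
\]
as claimed.

Now pass from $\mu$ to $\nu$ by three successive tilts: first by the terms $g_k\one_{S_k}$ with $k\in K$ and $0\notin S_k$, then by those with $k\in K$ and $0\in S_k$, and finally by those with $k\notin K$. By Lemma \ref{lem:odds}, the mean of every $Y_{S_k}$ is non-decreasing along the way. It starts at $-\delta_{S_k}$ and ends at $0$.

If the first tilt is non-trivial, let $U$ be the largest cut it uses. By Lemma \ref{lem:odds}, no Bernoulli parameter of any $A_i$ with $i\notin U$ increases. The means of these variables drop by at most $\delta_U\leq4L$ in total. So the parameters of $A_0$ move by at most $4L$ in total, and its variance grows by at most $4L$.

If the second tilt is non-trivial, let $U'$ be the smallest cut it uses. No parameter of any $A_i$ with $i\in U'$ decreases, and the means of these variables rise by at most $\delta_{U'}\leq4L$ in total. Again the variance of $A_0$ grows by at most $4L$.

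The entries of the third tilt differ from one another by at most $n$. So it changes each log-odds by at most $n$, and multiplies each Bernoulli variance by at most $e^n$. Thus
\[
\Var_\nu Y_0\leq e^n(\Var_\mu Y_0+8L),
\]
and the term $8L$ is absent if $K=\emptyset$. Finally, $q\leq\min\{1,(\Var_\mu Y_0)^{-1/2}\}$ by Lemma \ref{lem:anti}, and $L>1$.
\end{proof}

Let $F:=\eps^n\min\{1,L/\sqrt{\kappa_1}\}\prod_{i=2}^{n-1}\phi_i$. We must show $\Prob[Y=0]\gtrsim qF$. Choose $n$ as the leader of its block, and choose leaders from $[n]$ in all other blocks that meet $[n]$. Recall that $1\geq\phi_1\geq\cdots\geq\phi_n$.

\emph{Case 1: $K=\emptyset$.} Then $N=\{0,\ldots,n-1\}$. By \eqref{eq:tailmaster} and Lemma \ref{lem:total},
\[
\Prob[Y=0]\gtrsim q\,\eps^n\sqrt L\,\prod_{i=1}^{n-1}\sqrt{L/\kappa_i}\geq qF.
\]

\emph{Case 2: $K\neq\emptyset$, and $\{0\}$ is neither the first block nor the last.} Then at least two blocks meet $[n]$, so $N\setminus\{0\}$ consists of at most $n-2$ elements of $[n-1]$. Their factors in \eqref{eq:tailmaster} have product $\gtrsim\prod_{i=2}^{n-1}\phi_i$. If $0\in N$, its factor is $\gtrsim q$ by Lemma \ref{lem:total}. If $0\notin N$, we just use $q\leq1$. Either way, $\Prob[Y=0]\gtrsim qF$.

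\emph{Case 3: $\{0\}$ is the first block or the last.} Then $Y_{S_k}=\pm Y_0$ for some $k\in K$. For this $k$, use the bound $z_k/\tau_{S_k}\geq q/8$ from Lemma \ref{lem:cut}(b) in place of $\eps/13$. Since $N\subseteq[n-1]$, we get $\Prob[Y=0]\gtrsim q\,\eps^{n-1}\prod_{i=1}^{n-1}\phi_i$. This is at least $qF$, because $\phi_1/\eps\geq\sqrt L\,\phi_1\geq\min\{1,L/\sqrt{\kappa_1}\}$.

This proves the lower bounds in Theorem \ref{thm:kko}(a).

\subsection{The Leading Constant}

For fixed $\bm\kappa$, a small tail must be steep. The next lemma does not need genericity.

\begin{lemma} \label{lem:steep}
Let $S$ be a cut with $t:=\Prob[Y_S\geq0]\in(0,1)$. Then
\[
\rho:=\frac{\Prob[Y_S=0]}{\Prob[Y_S=-1]}\leq\frac{\kappa_{[n]}+1}{\log(1/t)}, \qquad\text{and}\qquad \Prob[Y_S=j]\leq\rho^j\,\Prob[Y_S=0] \quad (j\geq0).
\]
\end{lemma}
\begin{proof} See Appendix \ref{app:steep}. \end{proof}

Put $\Gamma:=\prod_{i=1}^n\gamma(\kappa_i)$ and $\eta:=2(\kappa_{[n]}+1)/L$. Take $\eps$ so small that $\eta\leq1/2$ and $\sqrt\eps\leq\Gamma$. By (F4), $\Prob[Y=0]\geq\Gamma Z$.

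Suppose first that $e^{-g_k}\leq2\eta/\Gamma$ for every $k$. By Lemma \ref{lem:chain}, the event $\mathcal C=\{Y_{S_k}\geq0\text{ for all }k\}$ has probability at least $\eps^n$. On $\mathcal C\setminus\{Y=0\}$, \eqref{eq:layer} gives $\langle\bm y,Y\rangle\geq\min_kg_k$. Therefore
\[
\Prob[\mathcal C,\ Y\neq0]=Z\,\E_\nu\big[e^{-\langle\bm y,Y\rangle};\ \mathcal C,\ Y\neq0\big]\leq\frac{2\eta}\Gamma Z\leq\frac{2\eta}{\Gamma^2}\,\Prob[Y=0].
\]
So $\Prob[Y=0]\geq\eps^n/(1+2\eta/\Gamma^2)$.

Otherwise, $e^{-g_k}>2\eta/\Gamma$ for some $k$. We claim that $z_k\geq\eps/\Gamma$. This is clear if $\Prob[Y_{S_k}\geq0]\geq\sqrt\eps$. If not, Lemma \ref{lem:steep} gives $\rho\leq\eta\leq1/2$, and hence $\Prob[Y_{S_k}=0]\geq\eps/2$. Then
\[
z_k\geq e^{-g_k}\,\Prob[Y_{S_k}=-1]\geq\frac{2\eta}\Gamma\cdot\frac\eps{2\eta}=\frac\eps\Gamma .
\]
All other factors in \eqref{eq:factor} are at least $\eps$, so $\Prob[Y=0]\geq\Gamma Z\geq\eps^n$. In both cases we obtain $f_{\bm\kappa}(\eps)\geq h_{\bm\kappa}(\eps)\geq(1-O_{\bm\kappa}(1/L))\,\eps^n$.

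Now assume \eqref{E} instead, and let $S$ be a cut with $t=\Prob[Y_S\geq0]<\eps$. We have $t>0$, because $\E[Y_S]>-1$. Lemma \ref{lem:steep} gives $\rho\leq\eta$ and
\[
\eps\leq\E[Y_S+1]\leq\sum_{j\geq0}(j+1)\rho^j\,t\leq\frac t{(1-\eta)^2}.
\]
So the tail hypothesis holds with $(1-\eta)^2\eps$ in place of $\eps$. This completes the lower bounds in Theorem \ref{thm:kko}(b).

\section{Examples and Tightness} \label{sec:tight}

The constructions in this section generalize the path in \cite[Example~5.15]{GKL24}. All of them except the last are products of linear forms with non-negative coefficients, and so are real stable.

\subsection{Prescribed Gradient}

Take $d$ large and put $\alpha_0:=d-\alpha_{[n]}$.

Suppose first that $\delta_S\geq1$ for some $S\subseteq V_+$. Cover $[0,d]$ by consecutive intervals $I_i$ of lengths $\alpha_i$, listing the elements of $S$ first, and let
\[
P=\prod_{r=1}^d\ \sum_{i\in V}\big|I_i\cap[r-1,r]\big|\,x_i .
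\]
This has the required gradient. Only $\lceil\alpha_S\rceil\leq\kappa_S-1$ of its factors involve variables from $S$. So $Y_S\leq-1$ always, and both the capacity and the coefficient vanish, as Theorems \ref{thm:cap} and \ref{thm:coeff} require. From now on, assume $\delta_S<1$ for all $S\subseteq V_+$.

\begin{example} \label{ex:blocks}
Let $(B_1,\ldots,B_m)$ be an ordered partition of $V_+$, and put $\Delta_j:=\delta_{B_1\cup\cdots\cup B_j}$. Sorting the blocks by decreasing $\delta_{B_j}$ can only decrease the expression in \eqref{eq:M}, so assume they are sorted. Then $\Delta_j$ is concave in $j$, with $\Delta_0=0$ and $\Delta_m\geq0$, so $0\leq\Delta_j<1$. Put $B_{m+1}:=V\setminus V_+$ and $u_j:=\sum_{i\in B_j}\alpha_ix_i/\alpha_{B_j}$, and define
\[
P=\prod_{j=1}^mu_j^{\kappa_{B_j}-1}\big((1-\Delta_j)u_j+\Delta_ju_{j+1}\big).
\]
(If $\alpha_{B_{m+1}}=0$, then $\Delta_m=0$ and $u_{m+1}$ is not needed.) The expected exponent of $u_j$ is $\kappa_{B_j}-\Delta_j+\Delta_{j-1}=\alpha_{B_j}$ for $j\leq m$, and $\Delta_m=\alpha_{B_{m+1}}$ for $j=m+1$. So $P$ has the required gradient.

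The variables $Y_{B_1\cup\cdots\cup B_j}$ are independent, and the $j$th equals $-1$ with probability $\Delta_j$ and $0$ otherwise. Taking $\bm y=t\sum_j\one_{B_1\cup\cdots\cup B_j}$ with $t\to\infty$ shows that $\cpc_{\bm\kappa}(p)\leq\prod_j(1-\Delta_j)$. With singleton blocks, this completes the proof of Theorem \ref{thm:cap}.

Given the block totals, the counts within each block are multinomial. For a block $B$ with total $\kappa_B$, the probability of the counts $(\kappa_i)_{i\in B}$ is
\[
\kappa_B!\prod_{i\in B}\frac{(\alpha_i/\alpha_B)^{\kappa_i}}{\kappa_i!}\leq\kappa_B!\prod_{i\in B}\frac{(\kappa_i/\kappa_B)^{\kappa_i}}{\kappa_i!}=\frac{\prod_{i\in B}\gamma(\kappa_i)}{\gamma(\kappa_B)}.
\]
For the block containing $0$, we have $\gamma(\kappa_0)/\gamma(\kappa_B)\to1$ as $d\to\infty$. This completes the proof of Theorem \ref{thm:coeff}.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:min}]
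Under \eqref{E}, the first product in \eqref{eq:M} is at least $\eps^{m-1}$. Each of the $m-1$ blocks $B\not\ni0$ has $\gamma(\kappa_B)\leq\gamma(\kappa_i)$ for $i\in B$. Hence $M(\bm\alpha,\bm\kappa)\geq\prod_i\min\{\eps,\gamma(\kappa_i)\}$.

Conversely, let $I=\{i:\eps<\gamma(\kappa_i)\}$. Use the partition consisting of the singletons of $I$ followed by $V\setminus I$. Obtain $\bm\alpha$ from $\bm\kappa$ by subtracting $1-\eps$ from the entry of the first singleton, if there is one. Then \eqref{E} holds, and this partition has value $\eps^{|I|}\prod_{i\in[n]\setminus I}\gamma(\kappa_i)$. Now apply Theorem \ref{thm:coeff}.
\end{proof}

\subsection{Prescribed Tails}

Fix an ordering $v_1,\ldots,v_{n+1}$ of $V$, integers $1\leq r_1\leq\cdots\leq r_n$, and $\theta_1,\ldots,\theta_n\in(0,1)$. Let $\xi_k\sim\Bin(2r_k-1,\theta_k)-r_k$ be independent, and put $Y_{v_k}:=\xi_k-\xi_{k-1}$ with $\xi_0=\xi_{n+1}=0$. The corresponding generating function is
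\[
P=\prod_{i\in V}x_i^{\kappa_i}\cdot\prod_{k=1}^n\frac{\big(\theta_kx_{v_k}+(1-\theta_k)x_{v_{k+1}}\big)^{2r_k-1}}{x_{v_k}^{r_k}\,x_{v_{k+1}}^{r_k-1}}.
\]
It is a product of linear forms provided that $\kappa_{v_k}\geq r_k+r_{k-1}-1$ for all $k$, where $r_0=1$ and $r_{n+1}=0$. We may take $\kappa_0$ as large as we like. We have $\Prob[Y=0]=\prod_k\Prob[\xi_k=0]$, and for every cut $S$,
\begin{equation}\label{eq:alt}
Y_S=\pm W, \qquad W=\xi_{k_1}-\xi_{k_2}+\xi_{k_3}-\cdots \quad\text{for some } k_1>k_2>\cdots .
\end{equation}

\begin{example}[Tightness of the leading constant] \label{ex:bern}
Let $r_k=1$ and $\theta_k=\eps\leq1/2$ for all $k$. If $W$ has an even number of terms, it is symmetric. Otherwise $R=W-\xi_{k_1}$ is symmetric, so $\Prob[W\leq0]\geq1/2$ and
\[
\Prob[W\geq0]=\Prob[R\geq1]+\eps\,\Prob[R=0]\geq\eps.
\]
Also $\E[W]\in\{0,\eps-1\}$. So both \eqref{T} and \eqref{E} hold, and $\Prob[Y=0]=\eps^n$. If $n\geq2$ and $v_2=0$, then $\Prob[Y_0=0]\geq(1-\eps)^2$. This completes the proof of Theorem \ref{thm:kko}(b).
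\end{example}

\begin{lemma} \label{lem:binom}
Let $\eps\leq1/4$. For $r\geq1$, let $\xi\sim\Bin(2r-1,\theta)-r$, with $\theta\leq1/2$ chosen so that $\Prob[\xi\geq0]=2\eps$. Then $-\E[\xi]$ is positive and non-decreasing in $r$, and $\Prob[\xi=0]\leq32\eps\min\{1,\sqrt{L/r}\}$.
\end{lemma}
\begin{proof} See Appendix \ref{app:binom}. \end{proof}

\begin{example}[Tightness of the uniform bounds] \label{ex:binom}
Choose each $\theta_k$ as in Lemma \ref{lem:binom}. Since the numbers $-\E[\xi_k]$ are positive and non-decreasing, the variable $W$ in \eqref{eq:alt} has $\E[W]\leq0$ and $\E[W-\xi_{k_1}]\geq0$. By (F5) and independence, $\Prob[W\leq0]\geq1/2$ and $\Prob[W\geq0]\geq\frac12\Prob[\xi_{k_1}\geq0]=\eps$. So \eqref{T} holds.

For $h_{\bm\kappa}$, use the ordering $1,\ldots,n,0$ with $r_k=\lceil\kappa_k/2\rceil$. Then $\Prob[Y=0]\lesssim\eps^n\prod_i\phi_i$.

For $f_{\bm\kappa}$, use the ordering $1,0,2,\ldots,n$. Take $r_1=r_2=r\in\{1,\lceil\kappa_1/2\rceil\}$ and $r_k=\lceil\kappa_{k-1}/2\rceil$ for $k\geq3$. By Chebyshev's inequality, $\xi_1$ has mass at least $1/2$ on a set of at most $3\sqrt r$ integers. By Cauchy--Schwarz,
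\[
\Prob[Y_0=0]=\Prob[\xi_1=\xi_2]=\sum_j\Prob[\xi_1=j]^2\geq\frac1{12\sqrt r}.
\]
Hence
\[
\Prob[Y=0\mid Y_0=0]\lesssim\eps^n\sqrt r\,\min\{1,L/r\}\prod_{i=2}^{n-1}\phi_i .
\]
The two choices of $r$ give the two terms of $\min\{1,L/\sqrt{\kappa_1}\}$. This completes the proof of Theorem \ref{thm:kko}(a).
\end{example}

\subsection{A Lorentzian Counterexample}

\begin{proof}[Proof of Proposition \ref{prop:lor}]
Let $8P=x_0x_2^2+2x_0x_1x_2+2x_2^3+3x_1x_2^2$. Its support is that of $x_2(x_0+x_2)(x_1+x_2)$, and so is M-convex. The partial derivatives of $8P$ are
\[
x_2(2x_1+x_2), \qquad x_2(2x_0+3x_2), \qquad 2(x_0+3x_2)(x_1+x_2),
\]
and each has a Hessian with exactly one positive eigenvalue. For a cubic with non-negative coefficients, these two properties imply that it is Lorentzian \cite[Thm.~2.25]{BH20}.

Let $p=P(1,x_1,x_2)$. Then $p(\one)=1$ and $\nabla p(\one)=(5/8,2)$, so $1-\|\bm\kappa-\nabla p(\one)\|_1=5/8$. Taking $\bm x=(t^2,t)$ with $t\to\infty$ gives $\cpc_{\bm\kappa}(p)\leq3/8<25/64$. Every product of linear forms with the same value and gradient at $\one$ has capacity at least $25/64$ by Theorem \ref{thm:main}. So for large $t$, no such product agrees with $p$ at $(t^2,t)$, which is what productization would require.
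\end{proof}

\begin{thebibliography}{KKO21}

\bibitem[BB09]{BB09} J.~Borcea and P.~Br\"and\'en. The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability. \emph{Invent. Math.} 177 (2009).

\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en, and T.~Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem[BH20]{BH20} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192 (2020).

\bibitem[BLP23]{BLP23} P.~Br\"and\'en, J.~Leake, and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. \emph{Israel J. Math.} 253 (2023).

\bibitem[GKL24]{GKL24} L.~Gurvits, N.~Klein, and J.~Leake. From trees to polynomials and back again: New capacity bounds with applications to TSP. \emph{ICALP} 2024. arXiv:2311.09072.

\bibitem[GL21]{GL21} L.~Gurvits and J.~Leake. Capacity lower bounds via productization. \emph{STOC} 2021. arXiv:2007.08390.

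\bibitem[GL26]{GL26} L.~Gurvits and J.~Leake. Unique minimizers for permanents, mixed discriminants, and log-concave polynomials. arXiv:2609.21083 (2026).

\bibitem[Gur08]{Gur08} L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.} 15 (2008).

\bibitem[Gur09]{Gur09} L.~Gurvits. On multivariate Newton-like inequalities. In \emph{Advances in Combinatorial Mathematics}, Springer, 2009.

\bibitem[JS68]{JS68} K.~Jogdeo and S.~M.~Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} 39 (1968).

\bibitem[KKO21]{KKO21} A.~Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \emph{STOC} 2021.

\bibitem[KT25]{KT25} N.~Klein and M.~Taziki. Dual charging for half-integral TSP. arXiv:2507.17999 (2025).

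\end{thebibliography}

\appendix

\section{Omitted Proofs of the Univariate Lemmas}

\subsection{Proof of Lemma \ref{lem:anti}} \label{app:anti}

For $|t|\leq\pi$ we have $|\E\, e^{itW}|\leq\exp(-2v\sin^2(t/2))\leq\exp(-2vt^2/\pi^2)$. Fourier inversion gives $\Prob[W=j]\leq\sqrt{\pi/(8v)}\leq v^{-1/2}$.

Now let $j\geq0$ and $s=\max\{1,b,v\}$. It is enough to show $\Prob[W=j]\leq s^{-1/2}$. This is trivial if $s=1$, and was just proved if $s=v$. If $s=b$, Chebyshev's inequality gives $\Prob[W\geq0]\leq v/b^2\leq1/b\leq s^{-1/2}$.

\subsection{Proof of Lemma \ref{lem:smallgap}} \label{app:smallgap}

Let $t$ minimize $\psi(t):=\log\E\, e^{tW}$ over $[0,1]$, and put $I:=-\psi(t)\geq0$. Then $\E\, e^{gW}\geq e^{-I}$. If $I\leq L/2$, we are done, since $e^{-I}\geq\sqrt\eps\geq\eps\sqrt L$.

Otherwise $t>0$. After tilting by $e^{tW}$, the variable $W$ is a Bernoulli sum with mean $-b:=\psi'(t)\leq0$ and variance $v:=\psi''(t)$, and $b=0$ unless $t=1$. Changing a log-odds by at most $1$ changes the variance by a factor of at most $e$, so $\psi''\leq ev$ on $[0,t]$. Taylor's formula at $t$ gives
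\[
L/2<I\leq tb+et^2v/2\leq2t^2(1+b+v).
\]
Applying Lemma \ref{lem:anti} to the tilted law,
\[
\eps\leq\Prob[W\geq0]\leq\frac{e^{-I}}{1-e^{-t}}\sqrt{\frac3{1+b+v}}\leq\frac{2\sqrt3\,e^{-I}}{t\sqrt{1+b+v}}\leq\frac{4\sqrt3\,e^{-I}}{\sqrt L}.
\]
Since $4\sqrt3<7$, the lemma follows.

\subsection{Proof of Lemma \ref{lem:steep}} \label{app:steep}

Write $c_j=\Prob[Y_S=j]$ and $m=\kappa_{[n]}+1$. The support of $(c_j)$ is an interval, so it contains $-1$ and $0$. The bound $c_j\leq\rho^jc_0$ is log-concavity. We claim that
\[
c_{-j}\leq c_0\,\frac{(m/\rho)^j}{j!} \qquad (j\geq1).
\]
If $0\notin S$, then $c_{-j}\leq c_0\rho^{-j}$, and $c_{-j}=0$ for $j>\kappa_S$. For $j\leq\kappa_S$ we have $j!\leq m^j$, which gives the claim. If $0\in S$, put $S'=V\setminus S$, so that $c_{-j}=\Prob[A_{S'}=\kappa_{S'}+j]$. By (F2),
\[
\frac{c_{-j}}{c_{-j+1}}\leq\frac{\kappa_{S'}+1}{\rho\,(\kappa_{S'}+j)}\leq\frac m{\rho j}
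\]
whenever $c_{-j+1}>0$, and the claim again follows. Since $c_0\leq t$, we conclude that $1=t+\sum_{j\geq1}c_{-j}\leq te^{m/\rho}$.

\subsection{Proof of Lemma \ref{lem:binom}} \label{app:binom}

Let $H$ be the median of $2r-1$ independent uniform variables on $[0,1]$, so that $\Prob[\xi\geq0]=\Prob[H\leq\theta]$. The variable $U_r:=(2r-1)(1/2-H)$ is symmetric, with density proportional to $(1-4u^2/(2r-1)^2)^{r-1}$ on $|u|<r-1/2$. Moreover,
\[
-\E[\xi]-1/2=(2r-1)(1/2-\theta)
\]
is the upper $2\eps$-quantile of $U_r$, and it is non-negative. So it is enough to show that $|U_r|$ is stochastically increasing in $r$. The step from $r=1$ to $r=2$ holds because $U_1$ is uniform on $[-1/2,1/2]$ and $U_2$ has density at most $1/2$. For $r\geq2$ and $u>0$, the negative logarithmic derivative of the density is
\[
8u\cdot\frac{r-1}{(2r-1)^2}\cdot\frac1{1-4u^2/(2r-1)^2},
\]
which decreases in $r$. So $|U_r|$ increases in the likelihood ratio order, and hence stochastically.

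For the last assertion, put $\lambda=\sqrt{L/r}$. We always have $\Prob[\xi=0]\leq2\eps$, so we may assume $\lambda\leq1/8$. Hoeffding's tail bound gives $\eps\leq\exp(-2r(1/2-\theta)^2)$. Hence $1/2-\theta\leq\lambda/\sqrt2$ and $\theta/(1-\theta)\geq1-3\lambda$. For $1\leq j\leq1/(8\lambda)$ we have $2j/r\leq\lambda$, and so
\[
\frac{\Prob[\xi=j]}{\Prob[\xi=j-1]}=\frac{r-j}{r+j}\cdot\frac\theta{1-\theta}\geq1-4\lambda .
\]
Thus $\Prob[\xi=j]\geq\frac12\Prob[\xi=0]$ for all integers $0\leq j\leq1/(8\lambda)$. Summing over these $j$ gives $2\eps\geq\Prob[\xi=0]/(16\lambda)$.

\end{document}
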